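\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Embedding problems and the structure of $K^\times/K^{\times p^m}$]{Roots of unity, embedding problems, and the Galois module structure of $K^\times/K^{\times p^m}$}
\author{Claude}
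\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cyclic extension $K/F$ of degree $p^n$, Min\'a\v{c}, Schultz and Swallow described the exceptional summand of $K^\times/K^{\times p^m}$ by a vector $\mathbf{a}$ and an integer $d$. They interpreted both arithmetically, apart from certain cases with $p=2$. We compute $\mathbf{a}$ and $d$ in all cases, and then extend the interpretation to arbitrary finite Galois groups. An exceptional summand determines, and is determined by, the cyclotomic character and the solvability of a family of embedding problems indexed by flasque lattices. We give a criterion for its existence and find the exact range of these invariants. Embedding problems with cyclic kernel suffice precisely when the Sylow $p$-subgroups are cyclic. For those groups we classify the modules $K^\times/K^{\times p^m}$, up to permutation summands, for each $m$.
\end{abstract}

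\maketitle

\section{Introduction}

\subsection{Motivation}

An embedding problem asks whether a Galois extension $K/F$ can be continued to one with a prescribed larger group. For cyclic groups the answer is a norm condition. If $K/F$ is cyclic of degree $p^n>1$ and $F$ contains a primitive $p$th root of unity $\xi_p$, then $K$ lies in a cyclic extension of degree $p^{n+1}$ exactly when $\xi_p$ is a norm from $K$ \cite{Al}.

Min\'a\v{c}, Schultz and Swallow discovered that such conditions govern the Galois module $J_m:=K^\times/K^{\times p^m}$. For these cyclic extensions, at most one indecomposable summand of $J_m$ fails to be a permutation module over $R_m:=\Z/p^m\Z$ (see \cite{MSS} for $m=1$ and \cite{MSS2b} in general). Apart from one quadratic case, this exceptional summand is presented by a \emph{minimal norm pair} $(\ba,d)$, whose definition we recall in section \ref{se:pairs}. Theorems 1 and 2 of \cite{MSS2c} identify $d$ with the cyclotomic character and compute $\ba$ from the roots of unity which are norms along the tower. They exclude two situations: $p=2$ with $\sqrt{-1}\in K\setminus F$, and $p^n=2$ with $-1\notin N_{K/F}(K^\times)$.

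Less is known for other groups. For biquadratic extensions, $J_1$ is computed in \cite{CMSS}. Class field theory gives structure theorems for the multiplicative groups of local fields \cite{JW} and for $S$-units of number fields \cite{GW}. In the absence of torsion, Yakovlev \cite{Ya} showed that cohomology determines a $p$-adic lattice over a group with cyclic Sylow $p$-subgroup, up to summands of permutation lattices.

In this paper we remove both exclusions from \cite{MSS2c}, and then remove the restriction on the Galois group. Our main tool is the theory of flasque resolutions of Endo--Miyata \cite{EM} and Colliot-Th\'el\`ene--Sansuc \cite{CTS}. Our examples are built from Saltman's twisted multiplicative actions \cite{Sa}.

\subsection{The main results of this paper}

Let $G$ be a finite group and $P$ a Sylow $p$-subgroup, of order $p^n$. A \emph{$G$-extension} is a Galois extension $K/F$ with an identification $\Gal(K/F)=G$, such that $K$ contains a primitive $p$th root of unity. Let $\mu$ be the group of $p$-power roots of unity in $K$, let $p^\nu$ be its order ($1\le\nu\le\infty$), and let $\chi:G\to\Aut(\mu)$ be the cyclotomic character. Write $p^\omega=|\mu\cap F|$, and let $v$ be the $p$-adic valuation.

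Suppose first that $P=\langle\sigma\rangle$ is cyclic. Let $K_s$ be the fixed field of $H_s=\langle\sigma^{p^s}\rangle$, and define the \emph{norm profile} $\bc=(c_0,\dots,c_n)$ by
\[
p^{c_s}=|\mu\cap N_{K/K_s}(K^\times)|.
\]
Choose $\theta\in 1+p\Z$ representing $\chi(\sigma)$; if $\nu=\infty$ then $\theta=\pm1$. Set $w_0=v(\theta+1)$ if $p=2$, and $w_s=1$ in all other cases. We will see that
\begin{equation}\label{eq:profile}
c_0\le v(\theta-1),\qquad c_s\le c_{s+1}\le c_s+w_s\quad(0\le s<n),\qquad c_n=\nu.
\end{equation}
Call $s\in\{0,\dots,n\}$ a \emph{corner} if
\[
c_s<c_{s+1}\quad\text{and}\quad c_s<c_{s-1}+w_{s-1}.
\]
Here $c_{n+1}=\infty$, and for $s=0$ the second condition means $c_0<v(\theta-1)$. Distinct corners have distinct values $c_s$. Define $\ba^*=(a_0^*,\dots,a_{m-1}^*)$ by
\[
a_i^*=\begin{cases}s,&\text{$s$ is a corner and $c_s=i$},\\-\infty,&\text{there is no such corner}.\end{cases}
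\]

Our first theorem completes the results of \cite{MSS2c}.

\begin{theorem}\label{th:pairs}
Let $K/F$ be a $G$-extension, with $G$ cyclic of order $p^n>1$.
\begin{enumerate}
\item Suppose that $p^n>2$ or $-1\in N_{K/F}(K^\times)$. Then the least norm vector of length $m$ is $\ba^*$, and $(\ba^*,d)$ is a norm pair if and only if $d\equiv\theta\pmod{p^{\min\{m,\nu\}}}$. If $\omega<\nu$, all these pairs are minimal. If $\omega=\nu$, the minimal ones are those with $d\equiv1\pmod{p^m}$.
\item Otherwise the minimal norm pairs are $((0,-\infty,\dots,-\infty),d)$ with $d\equiv1\pmod{2^m}$.
\end{enumerate}
\end{theorem}

In fact Proposition \ref{pr:all} lists all norm pairs, minimal or not.

\begin{remark*}
The formula for $\ba$ in \cite[Th.~2]{MSS2c} does not extend unchanged. Take $p=2$, $F=\Q_3$ and $K=F(\xi_8,\sqrt{3\xi_8})$. Then $K_1=F(\xi_8)=F(\sqrt{-1})$, and $K/F$ is cyclic of degree $4$ because $N_{K_1/F}(3\xi_8)=-9$. The ramification index is $2$, so a root of unity in $F$ or $K_1$ is a norm from $K$ exactly when it is a square in that field. Thus $\bc=(0,2,3)$, $\theta=3$ and $\ba^*=(0,-\infty,-\infty,\dots)$. In the notation of that theorem $b_1=-\infty$ and $b_2=1$, which would give $a_2=1$.
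\end{remark*}

Call two $R_mG$-modules \emph{similar}, written $M\sim M'$, if they become isomorphic after adding permutation $R_mG$-modules of arbitrary rank. When $P$ is cyclic, the \emph{level $m$ datum} of $K/F$ consists of $\chi$ modulo $p^{\min\{m,\nu\}}$ and the numbers $\min\{c_s,m\}$. The second theorem says that this is exactly the information contained in the similarity class of $J_m$.

\begin{theorem}\label{th:level}
Suppose that $P$ is cyclic, and let $m\ge1$.
\begin{enumerate}
\item We have $J_m\sim0$ if and only if either $c_0\ge m$, or else $p=2$, $c_0=0$ and $c_1\ge m$.
\item The modules $J_m$ and $J'_m$ of two $G$-extensions are similar if and only if the level $m$ data agree or $J_m\sim0\sim J'_m$.
\end{enumerate}
\end{theorem}

For $G=P$, the case $m=1$ follows from \cite{MSS}. Under the hypotheses of \cite{MSS2c}, the fact that equal data give similar modules follows from \cite{MSS2b,MSS2c}.

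Now let $G$ be arbitrary, and put $J=K^\times\otimes\Z_p$, so that $J/p^mJ=J_m$. An \emph{exceptional summand} is an indecomposable $\Z_pG$-summand $X$ of $J$ such that $\mu\subseteq X$ and $X/\mu$ is finitely generated. If $P$ is cyclic then $J_m\sim X/p^mX$ by Lemma \ref{le:perm}, which justifies the name.

A $\Z G$-lattice $\Phi$ is \emph{flasque} if $\hat H^{-1}(H,\Phi)=0$ for all $H\le G$. For such $\Phi$ set
\[
S_K(\Phi)=\ker\bigl(H^2(G,\Hom(\Phi,\mu))\to H^2(G,\Hom(\Phi,K^\times))\bigr).
\]
Membership in $S_K(\Phi)$ expresses the solvability of an embedding problem (Lemma \ref{le:embedding}). For $\Phi=\Z[G/H]$ these are the \emph{Brauer type} problems over $K/K^H$, whose kernels are cyclic groups of roots of unity. By a \emph{system} we mean a family of subgroups $S(\Phi)\subseteq H^2(G,\Hom(\Phi,\mu))$ which is stable under pull-back along maps of flasque lattices. A set of classes \emph{generates} the smallest system containing it. Automorphisms of $\mu$ are scalars and preserve every system, so we may compare the systems of extensions with the same $\nu$ and $\chi$.

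\begin{theorem}\label{th:general}
Let $G$ be any finite group and $K/F$ a $G$-extension.
\begin{enumerate}
\item An exceptional summand exists if and only if $S_K$ is finitely generated. This holds whenever $P$ is cyclic or $K$ is finitely generated over its prime field.
\item Exceptional summands of two $G$-extensions are isomorphic if and only if the extensions have the same $\nu$, $\chi$ and $S_K$.
\item If $\nu<\infty$ and $m\ge2\nu+n$, then the similarity class of $J_m$ determines $\nu$, $\chi$ and $S_K$.
\end{enumerate}
\end{theorem}

For cyclic $P$, the system $S_K$ is equivalent to the norm profile, and also to the set of solvable Brauer type problems (Lemma \ref{le:cyclic}). The first non-cyclic case is just as concrete.

\begin{corollary}\label{co:klein}
Suppose that $P\simeq(\Z/2\Z)^2$. Then an exceptional summand exists. It determines, and is determined by, $\nu$, $\chi$, the solvable Brauer type problems over $K/K^H$ for $H\le P$, and the group $\mu\cap N_{K/K^P}(K^\times)$.
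\end{corollary}

The last theorem gives the range of the invariants. It also shows that neither the larger family of embedding problems nor the finiteness condition can be avoided.

\begin{theorem}\label{th:range}
Let $G$ be any finite group.
\begin{enumerate}
\item Every choice of $\nu$, $\chi$ and a system arises from a $G$-extension of characteristic $0$. If $P$ is cyclic, the norm profiles which occur for given $\nu$ and $\chi$ are exactly the solutions of \eqref{eq:profile}.
\item If $P$ is not cyclic, there are two $G$-extensions with the same $\nu$, the same $\chi$, and the same solvable Brauer type problems over every intermediate field, whose exceptional summands exist and are not isomorphic.
\item If $p$ is odd and $G=(\Z/p\Z)^3$, some $G$-extension has no exceptional summand.
\end{enumerate}
\end{theorem}

For $G=P$, the realization of all values of $a_0$ is due to \cite{MSScyc}. We do not study the multiplicities of the permutation summands, and we do not claim that the bound in Theorem \ref{th:general}(3) is optimal.

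\subsection{Outline of paper}

Section \ref{se:background} contains the extension criterion on which everything rests. Theorems \ref{th:pairs} and \ref{th:level} are proved in sections \ref{se:pairs} and \ref{se:level}. Section \ref{se:general} treats arbitrary groups, and section \ref{se:range} constructs the fields of Theorem \ref{th:range}.

\section{Notation and Background}\label{se:background}

Modules are written additively, and $\Ext$ means $\Ext_{\Z G}$. Lattices have finite rank, while permutation modules need not. For a lattice $L$ and $i>0$, the group $\Ext^i(L,B)=H^i(G,\Hom(L,B))$ is killed by $|G|$ and commutes with direct limits in $B$. Its $p$-primary part is $\Ext^i(L,B\otimes\Z_p)$.

A module $B$ is \emph{$H^1$-trivial} if $H^1(H,B)=0$ for all $H\le G$, that is, if $\Ext^1(Q,B)=0$ for all permutation lattices $Q$. Permutation modules are $H^1$-trivial, and so are $K^\times$ and $J$ by Hilbert's Theorem 90. When $P$ is cyclic we put $N_s=\sum_{h\in H_s}h$. If $B$ is $H^1$-trivial then $\hat H^{-1}(H_s,B)=0$, so $N_s$ induces an isomorphism
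\begin{equation}\label{eq:coinv}
B_{H_s}\simeq N_sB.
\end{equation}

\subsection{Extending maps from the roots of unity}

Permutation lattices are flasque, and restriction and induction preserve flasque lattices. We use the following standard facts.

\begin{proposition}[{\cite[\S1]{CTS}, \cite[Th.~1.5]{EM}}]\label{pr:flasque}\
\begin{enumerate}
\item Every lattice $L$ has a \emph{flasque resolution} $0\to L\to Q\to\Phi\to0$, with $Q$ a permutation lattice and $\Phi$ flasque.
\item If $\Phi$ is flasque and $Q$ is a permutation module, then $\Ext^1(\Phi,Q)=0$.
\item Over a cyclic group, every flasque lattice is a direct summand of a permutation lattice.
\end{enumerate}
\end{proposition}

Let $T$ be a $G$-module whose underlying group is a nonzero subgroup of $\Q_p/\Z_p$. Systems for $T$ are defined as for $\mu$. A module $B\supseteq T$ has the system
\[
S_B(\Phi)=\ker\bigl(\Ext^2(\Phi,T)\to\Ext^2(\Phi,B)\bigr),
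\]
and $S_B(\Phi)$ is also the image of $\Ext^1(\Phi,B/T)$. Note that $S_{B\otimes\Z_p}=S_B$. A map \emph{over $T$} is a $G$-homomorphism which is the identity on $T$.

\begin{lemma}\label{le:extend}\
\begin{enumerate}
\item If $T\subseteq B\subseteq B'$ and $B'/B$ is a permutation module, then $S_B=S_{B'}$.
\item Suppose that $U/T$ is a lattice. Then $S_U$ is generated by one class. If $B\supseteq T$ is $H^1$-trivial, there is a map $U\to B$ over $T$ if and only if $S_U\subseteq S_B$.
\item Every finitely generated system is $S_U$ for some $H^1$-trivial module $U$ such that $U/T$ is a lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Ext^2(\Phi,B)\to\Ext^2(\Phi,B')$ is injective by Proposition \ref{pr:flasque}(2).

(2) Put $L=U/T$. Let $u\in\Ext^1(L,T)$ be the class of $U$, and let $\rho\in\Ext^1(\Phi,L)$ be the class of a flasque resolution $0\to L\to Q\to\Phi\to0$. For flasque $\Phi'$ we have $\Ext^1(\Phi',Q)=0$, so every element of $\Ext^1(\Phi',L)$ is a pull-back of $\rho$. Hence the Yoneda product $u\rho$ generates $S_U$.

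A map $U\to B$ over $T$ exists exactly when $u$ dies in $\Ext^1(L,B)$. Since $\Ext^1(Q,B)=0$, multiplication by $\rho$ embeds this group in $\Ext^2(\Phi,B)$. The condition is therefore $u\rho\in S_B(\Phi)$.

(3) By taking a direct sum of lattices we may assume that there is a single generator $e\in\Ext^2(\Phi,T)$. Choose $0\to L\to Q\to\Phi\to0$ with $Q$ free, and let $\rho$ be its class. Then $e=u\rho$ for some $u\in\Ext^1(L,T)$, and the corresponding extension $U_0$ has the required system.

The groups $H^1(H,U_0)=\Ext^1(\Z[G/H],U_0)$ are finite. Their elements together define an extension $0\to U_0\to U\to Q'\to0$, with $Q'$ a permutation lattice, in which every map $(Q')^H\to H^1(H,U_0)$ is onto. Thus $U$ is $H^1$-trivial, and $S_U=S_{U_0}$ by (1).
\end{proof}

\begin{lemma}\label{le:cyclic}
Suppose that $P=\langle\sigma\rangle$, that $|T|=p^\nu$, and that $\sigma$ acts on $T$ by $\theta$. Then every system is generated by its values on the lattices $\Z[G/H_s]$, and so is finitely generated. Systems correspond bijectively to solutions of \eqref{eq:profile}, with inclusion corresponding to termwise inequality. The system $S_B$ corresponds to $p^{c_s}=|T\cap N_sB|$.
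\end{lemma}

\begin{proof}
Multiplication by $[G:P]$ on a flasque lattice $\Phi$ factors through $\Ind_P^G\Phi$. By Proposition \ref{pr:flasque}(3), it factors as $\Phi\xrightarrow{f}Q\xrightarrow{g}\Phi$ with $Q$ a sum of lattices $\Z[G/H_s]$. Every $e\in\Ext^2(\Phi,T)$ is then a multiple of $f^*g^*e$. This proves the first statement. It also identifies systems with families of subgroups of the finite cyclic groups $H^2(H_s,T)$ which are stable under all maps $\Z[G/H_t]\to\Z[G/H_s]$.

The map attached to a double coset acts by a restriction, a conjugation and a corestriction. As $P$ has only one subgroup of each order, the conjugation is an automorphism of some $H^2(H_u,T)$, and it preserves all subgroups. So only restriction and corestriction impose conditions.

Cup product with the restrictions of a generator of $H^2(P,\Z)$ identifies $B^{H_s}/N_sB$ with $H^2(H_s,B)$, naturally in $B$. Restriction becomes inclusion, and corestriction becomes the relative norm. A system is therefore a family of groups $N_sT\subseteq M_s\subseteq T^{H_s}$ with
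\[
M_s\subseteq M_{s+1},\qquad \bigl(1+\theta^{p^s}+\dots+\theta^{(p-1)p^s}\bigr)M_{s+1}\subseteq M_s.
\]
The integer in parentheses has valuation $w_s$. Writing $|M_s|=p^{c_s}$, we obtain \eqref{eq:profile}. Conversely, \eqref{eq:profile} gives the displayed inclusions. It gives $N_sT\subseteq M_s$ by descending induction, and $M_s\subseteq T^{H_s}$ because
\[
c_s\le v(\theta-1)+w_0+\dots+w_{s-1}=v(\theta^{p^s}-1).\qedhere
\]
\end{proof}

\subsection{Embedding problems}

Let $\Gamma$ be the absolute Galois group of $F$. Solutions of embedding problems are not required to be surjective, so a problem with abelian kernel is solvable exactly when its class inflates to zero on $\Gamma$. For all large $k$, a class $e\in H^2(G,\Hom(\Phi,\mu))$ defines an embedding problem over $K(\mu_{p^k})/F$ with kernel $\Hom(\Phi,\mu_{p^k})$.

\begin{lemma}\label{le:embedding}
We have $e\in S_K(\Phi)$ if and only if this problem is solvable for large $k$. For $\Phi=\Z[G/H]$, no roots of unity need to be adjoined to $K$.
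\end{lemma}

\begin{proof}
Put $D=\Hom(\Phi,F_{\rm sep}^\times)$. By Hilbert's Theorem 90, inflation embeds $H^2(G,\Hom(\Phi,K^\times))$ in $H^2(\Gamma,D)$. The group $\varinjlim H^2(\Gamma,D[p^k])$ also embeds in $H^2(\Gamma,D)$, because $D/D[p^\infty]$ is uniquely $p$-divisible. This proves the first statement. If $\Phi=\Z[G/H]$ then $H^1(\Gamma,D)=0$, so each $H^2(\Gamma,D[p^k])$ already embeds.
\end{proof}

\section{Norm Pairs and the Norm Profile}\label{se:pairs}

In this section $G=P$, and $G_s=G/H_s$. Let $\ba\in\{-\infty,0,\dots,n\}^m$ with $a_0<n$, and let $d\in1+p\Z$. Following \cite{MSS2b}, for $n\ge1$ we call $(\ba,d)$ a \emph{norm pair} of length $m$, and $\ba$ a \emph{norm vector}, if the multiplicative equations
\begin{equation}\label{eq:pair}
\begin{split}
\alpha^{\sigma-d}&=\prod_{i=0}^m\delta_i^{p^i},\\
\xi_p&=N_{K/F}(\alpha)^{\frac{d-1}{p}}N_{K_{n-1}/F}(\delta_0)\prod_{i=1}^mN_{K/F}(\delta_i)^{p^{i-1}}
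\end{split}
\end{equation}
have a solution with $\alpha,\delta_m\in K^\times$ and $\delta_i\in K_{a_i}^\times$ for $i<m$. Here $K_{-\infty}^\times=\{1\}$. A norm pair is \emph{minimal} if $\ba$ is lexicographically least and, subject to this, $\min\{v(d-1),m\}$ is greatest.

\subsection{A description of all norm pairs}

Put $a_m=n$ and $I=\{0\le i\le m:a_i\ne-\infty\}$. Define
\[
Q=\Z G\,y\oplus\bigoplus_{i\in I}\Z G_{a_i}\,x_i,\qquad r=(d-\sigma)y+\sum_{i\in I}p^ix_i,
\]
and let $U(\ba,d)=Q/\Z G\,r$. This is an integral form of the module used in \cite{MSS2b}. Let $\ell_d(a,s)$ be the valuation of $\sum_{0\le j<p^{s-a}}d^{jp^a}$ if $a\le s$, and $0$ if $a>s$. For $a<s$ we have $\ell_d(a,s)=s-a$, except that $\ell_d(0,s)=v(d+1)+s-1$ when $p=2$. In particular $\ell_\theta(a,s)=w_a+\dots+w_{s-1}$. Set
\begin{equation}\label{eq:gamma}
\gamma_s=\gamma_s(\ba,d)=\min\bigl\{v(d^{p^s}-1),\ i+\ell_d(a_i,s)\ \ (i\in I)\bigr\}.
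\end{equation}
The term with $i=m$ equals $m$, so $\gamma_s$ depends only on $d$ modulo $p^m$. Also $\gamma_s$ is nondecreasing in $s$. The two lemmas below allow $n=0$.

\begin{lemma}\label{le:U}
The module $U=U(\ba,d)$ is $H^1$-trivial. Its torsion subgroup $T$ is cyclic of order $p^{\gamma_n}$, with $\sigma$ acting by $d$, and the class of $\frac1pN_0r$ has order $p$. Moreover $|T\cap N_sU|=p^{\gamma_s}$.
\end{lemma}

\begin{proof}
The coefficient of $x_m$ shows that $\Z G\,r$ is free. Since $Q$ is $H^1$-trivial, so is $U$. We may identify $T$ with the group of $\lambda\in\Q G/\Z G$ such that $\lambda r\in Q$.

The condition on the coefficient of $y$ is $(\sigma-d)\lambda=0$. It says that $\lambda=t\sum_{0\le k<p^n}d^k\sigma^{-k}$ for some $t\in\Q/\Z$ with $(d^{p^n}-1)t=0$. The condition on the coefficient of $x_i$ then reads
\[
p^i\Bigl(\sum_{0\le j<p^{n-a_i}}d^{jp^{a_i}}\Bigr)t=0.
\]
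Together these conditions say that $p^{\gamma_n}t=0$. We have $\gamma_n\ge1$ because $a_0<n$, and $t=1/p$ gives $\lambda=N_0/p$.

By \eqref{eq:coinv}, $T\cap N_sU$ is isomorphic to the torsion subgroup of $U_{H_s}$. This module has the same presentation over $G_s$, with $\min\{a_i,s\}$ in place of $a_i$. Our computation of the order did not use $a_0<n$, and here it gives $p^{\gamma_s}$.
\end{proof}

\begin{proposition}\label{pr:all}
The pair $(\ba,d)$ is a norm pair if and only if $\gamma_s\le c_s$ for $0\le s\le n$ and $d\equiv\theta\pmod{p^{\gamma_n}}$.
\end{proposition}

\begin{proof}
Solutions of the first equation in \eqref{eq:pair} are $G$-homomorphisms $U\to K^\times$. The second equation says that $\frac1pN_0r$ maps to $\xi_p$. We may multiply a homomorphism by an integer prime to $p$, so $(\ba,d)$ is a norm pair exactly when some homomorphism $U\to K^\times$ is injective on $T$.

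An equivariant embedding $T\to\mu$ exists exactly when $\gamma_n\le\nu$ and $d\equiv\theta\pmod{p^{\gamma_n}}$. By Lemmas \ref{le:extend}(2) and \ref{le:cyclic}, it extends to $U$ exactly when $\gamma_s\le\min\{c_s,\gamma_n\}$ for all $s$.
\end{proof}

\begin{lemma}\label{le:corners}
We have $a_0^*<n$, and $\gamma_s(\ba^*,\theta)=\min\{c_s,m\}$ for all $s$.
\end{lemma}

\begin{proof}
The first statement holds because $c_n\ge1$. By \eqref{eq:profile}, we have $c_s\le v(\theta^{p^s}-1)$ and $c_s\le c_a+\ell_\theta(a,s)$ for all $a$. Hence $\min\{c_s,m\}\le\gamma_s\le m$.

Suppose that $c_s<m$. Let $t$ be the largest index with $c_t=c_s$, and let $a\le t$ be the least index with $c_t=c_a+\ell_\theta(a,t)$. Then $c_a<c_{a+1}$: this follows from the choice of $t$ if $a=t$, and otherwise $c_{a+1}=c_a+w_a$. By minimality, either $a$ is a corner, or $a=0$ and $c_0=v(\theta-1)$. In both cases $c_t$ is one of the terms defining $\gamma_t$. Thus $\gamma_s\le\gamma_t\le c_s$.
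\end{proof}

\subsection{Proof of Theorem \ref{th:pairs}}

In case (2) we have $c_0=0$, so Proposition \ref{pr:all} forces $a_0=0$. The pair $((0,-\infty,\dots,-\infty),1)$ has $\gamma_0=0$ and $\gamma_1=1$. It is therefore a norm pair, and (2) follows.

In case (1), we first note that $\ba^*$ does not depend on the choice of $\theta$. Only the corner conditions at $s=0$ and, for $p=2$, at $s=1$ involve $\theta$. If $c_0<c_1$ then $c_0<\nu$. If $p=2$ and $c_1<c_2$ then $c_1-c_0<\nu$, since $n\ge2$ or $c_0>0$. So both conditions depend only on $\theta$ modulo $p^\nu$.

Consequently, whenever $d\equiv\theta\pmod{p^{\min\{m,\nu\}}}$ we may assume that $d=\theta$. Indeed, we change $d$ modulo $p^m$ if $m\le\nu$, and we change $\theta$ if $m>\nu$. Lemma \ref{le:corners} and Proposition \ref{pr:all} now show that $(\ba^*,d)$ is a norm pair for all such $d$.

Conversely, let $(\ba,d)$ be a norm pair with $\ba\le\ba^*$. We prove by induction on $m$ that $\ba=\ba^*$ and $d\equiv\theta\pmod{p^{\min\{m,\nu\}}}$. Put $j=m-1$. If $j\ge1$, replacing $\delta_j$ by $\delta_j\delta_m^p$ shows that the truncation of $(\ba,d)$ is a norm pair of length $j$. So in all cases $a_i=a_i^*$ for $i<j$, $a_j\le a_j^*$, and $d\equiv\theta\pmod{p^{\min\{j,\nu\}}}$.

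The congruence needs proof only when $1\le j<\nu$. By Proposition \ref{pr:all}, it is enough to show that every term defining $\gamma_n$ exceeds $j$. We have $d^{p^n}\equiv\theta^{p^n}\equiv1\pmod{p^{j+1}}$. The term with $i=j$, if present, exceeds $j$ because $a_j\le a_j^*<n$; here we use $c_n\ne j$. For $i<j$ in $I$ we have $i+\ell_\theta(a_i,n)\ge c_n>j$. If $\ell_d(a_i,n)\ne\ell_\theta(a_i,n)$, then $p=2$, $a_i=0$, $i=c_0$ and $v(d+1)\ge j$. The term is then at least $c_0+j+n-1$, which exceeds $j$ because $(c_0,n)\ne(0,1)$.

We may now assume that $d=\theta$. Suppose that $a_j<a_j^*=s$, so that $s$ is a corner with $c_s=j$. In \eqref{eq:gamma}, the terms with $i\ge j$ exceed $j$. If $s>0$, all the other terms are at least $c_{s-1}+w_{s-1}>j$. If $s=0$, the only other term is $v(\theta-1)>j$. Hence $\gamma_s>c_s$, contrary to Proposition \ref{pr:all}. This completes the induction.

Finally, if $\omega<\nu$ then all the permitted $d$ have $\min\{v(d-1),m\}=\min\{\omega,m\}$. If $\omega=\nu$ then $d=1$ is permitted. This identifies the minimal pairs.\qed

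\section{Groups with Cyclic Sylow Subgroups}\label{se:level}

In this section $P$ is cyclic. A direct summand of a permutation module $\Pi$ is similar to $0$, since it is absorbed by a countable sum of copies of $\Pi$. Every $R_mG$-module $M$ is a direct summand of $\Ind_P^GM$. Hence $M\sim0$ if and only if this holds over $P$.

\subsection{Reduction modulo $p^m$}

\begin{lemma}\label{le:perm}
If $Y$ is torsion-free and $H^1$-trivial, then $Y/p^mY$ is a direct summand of a direct sum of modules $R_m[G/H_s]$.
\end{lemma}

\begin{proof}
We may assume that $G=P$. By Proposition \ref{pr:flasque}(3), $\Ext^1(\Phi,Y)=0$ for flasque $\Phi$. So the inclusion of any sublattice $L\subseteq Y$ factors through a permutation lattice. Since $Y/p^mY=\varinjlim L/p^mL$, every map from a finite $R_mG$-module to $Y/p^mY$ factors through a finite permutation module.

Let $\Pi\to Y/p^mY$ be the sum of all maps from the modules $R_m[G/H_s]$. Every map from a finite module lifts to $\Pi$, so this map is onto and its kernel is pure. A finite module is $\Sigma$-pure-injective, and hence pure submodules of a direct sum of copies of it are direct summands \cite[\S4.4]{Pr}. Applying this to $\bigoplus_sR_m[G/H_s]$, we see that the map splits.
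\end{proof}

The level $m$ datum makes sense for any $G$-module whose $p$-primary torsion is a nonzero subgroup of $\Q_p/\Z_p$.

\begin{proposition}\label{pr:level}
If such a module $B$ is $H^1$-trivial, then its level $m$ datum determines $B/p^mB$ up to similarity.
\end{proposition}

\begin{proof}
The datum determines $T=B[p^m]$ and, by Lemma \ref{le:cyclic}, the system $S_B$ for $T$. Choose $U$ with $S_U=S_B$ as in Lemma \ref{le:extend}(3). It is enough to prove that $B/p^mB\sim U/p^mU$.

There is a map $U\to B$ over $T$. Extend it to $W=U\oplus\Pi$, with $\Pi$ a permutation module, so that $W^H\to B^H$ is onto for all $H\le G$. Its kernel $Y$ is torsion-free and $H^1$-trivial. For $H=H_s$, \eqref{eq:coinv} shows that
\[
0\to Y_H\to W_H\to B_H\to0
\]
is exact. It also identifies the $p^m$-torsion of the last two terms with $T\cap N_sU$ and $T\cap N_sB$, which are equal. By the snake lemma, $Y_H/p^mY_H\to W_H/p^mW_H$ is injective.

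For every $R_mG$-module $M$ and every set $\Lambda$ we have
\[
\Hom_G\bigl(M,R_m[G/H]^{(\Lambda)}\bigr)=\Hom\bigl(M_H,R_m^{(\Lambda)}\bigr),
\]
and free $R_m$-modules are injective. So the split embedding of $Y/p^mY$ given by Lemma \ref{le:perm} factors through $W/p^mW$. Hence $Y/p^mY\to W/p^mW$ is split injective, and
\[
U/p^mU\oplus\Pi/p^m\Pi\simeq B/p^mB\oplus Y/p^mY.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:level}}

Equal data give similar modules by Proposition \ref{pr:level}. Write $\bar c_s=\min\{c_s,m\}$ and $M=J_m$, and let $U$ be the $P$-module $U(\ba^*,\theta)$. By Lemmas \ref{le:U} and \ref{le:corners} and Proposition \ref{pr:level}, we have $M\sim U/p^mU$ over $P$. We recover the datum in three steps.

\emph{The profile.} The following are invariants of the similarity class of $M$.
\begin{enumerate}
\item[(a)] The non-free part of the $R_m$-module $M_{H_s}$. By Lemma \ref{le:U} it is $\Z/p^{c_s}\Z$ if $0<c_s<m$, and it is zero otherwise.
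\item[(b)] The Jordan blocks of $\sigma$ on $M/pM$ whose size is not a power of $p$. The module $U/pU$ is the sum of a permutation module and the block generated by $y$. This block has size $1$ if $c_0>0$. Otherwise it has size $p^a+1$, where $a=a_0^*=\max\{s:c_s=0\}$.
\end{enumerate}
The number $p^a+1$ is a power of $p$ only for $p=2$ and $a=0$. Since $\bar\bc$ is nondecreasing, (a) and (b) determine it unless both vanish. They both vanish exactly when $\bar\bc=(m,\dots,m)$, or $p=2$ and $\bar\bc=(0,m,\dots,m)$.

In these two cases \eqref{eq:profile} gives $\theta\equiv1$ and $\theta\equiv-1$ modulo $p^m$, respectively. Then $U/p^mU$ is $R_m\oplus R_mP$ or $R_m[P/H_1]\oplus R_mP$, and so $M\sim0$. This proves (1).

Assume from now on that $M\sim M'=J_m'$ and $M\not\sim0$. Then $\bar\bc=\bar\bc'$. Put $k=\bar c_n$.

\emph{The character on $P$.} For this step only, reduce modulo $p^k$ and assume that $m=k$. For an $R_mP$-module $Z$ which is free of finite rank over $R_m$, set
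\[
\epsilon(Z)=(-1)^{\dim(\sigma-1)(Z/pZ)}\det(\sigma\mid Z).
\]
This is multiplicative on direct sums and equals $1$ on permutation modules. By the Krull--Schmidt--Azumaya theorem, it depends only on the similarity class of $Z$.

The group $U$ has rank $\sum_{i\in I}p^{a_i^*}$ and torsion subgroup $\Z/p^m\Z$. Counting shows that the spanning set $\{y,\sigma^jx_i\}$ is a basis of $U/p^mU$. In this basis we find that $\epsilon(U/p^mU)$ is $\theta$ if $c_0>0$, and $-\theta$ if $c_0=0$. Hence $\theta\equiv\theta'\pmod{p^k}$.

\emph{The character on $G$.} The character $\psi=\chi'\chi^{-1}$ modulo $p^k$ is trivial on $P$, so its order is prime to $p$. If $p=2$ we are done. Otherwise lift $\psi$ to a character of the same order with values in $\Z_p^\times$. The twist $J\otimes\psi$ is $H^1$-trivial, since this can be checked on $p$-subgroups. Proposition \ref{pr:level} gives $M\otimes\psi\sim M'\sim M$.

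We have $c_0<m$ by (1). Put $(Z,u,j)=(M_P,p,c_0)$ if $c_0>0$, and $(Z,u,j)=(M/pM,\sigma-1,p^a+1)$ if $c_0=0$. By (a) and (b), the space
\[
(\ker u\cap u^{j-1}Z)/(\ker u\cap u^jZ)
\]
has dimension one over $\F_p$. The normalizer of $P$ acts on it. The construction is additive in $M$, vanishes on permutation modules, and commutes with twisting by $\psi$. Therefore $\psi$ is trivial on the normalizer of $P$. Since $P\subseteq\ker\psi$, the Frattini argument gives $\psi=1$.\qed

\section{Exceptional Summands for Arbitrary Groups}\label{se:general}

Now $G$ is any finite group. Let $A$ be the image of $K^\times$ in $J$. Then $A\otimes\Z_p=J$, the quotient $A/\mu$ is torsion-free, and $S_A=S_J=S_K$.

\subsection{Modules of finite type}

\begin{definition*}
A $\Z_pG$-module $V$ with torsion subgroup $\mu$ has \emph{finite type} if $V/\mu$ is finitely generated over $\Z_p$.
\end{definition*}

\begin{lemma}\label{le:retract}
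If $V$ is $H^1$-trivial of finite type and $S_K\subseteq S_V$, then there is a $\Z_pG$-map $J\to V$ over $\mu$.
\end{lemma}

\begin{proof}
It suffices to find a map $A\to V$ over $\mu$. The obstruction lies in $\Ext^1(A/\mu,V)$. By Lemma \ref{le:extend}(2), it vanishes on every sublattice of $A/\mu$.

As a $\Z_p$-module, $V$ is isomorphic to $\mu\oplus\Z_p^t$ for some $t$. So $V=V^{\vee\vee}$, where ${}^\vee$ denotes $\Hom_{\Z_p}(-,\Q_p/\Z_p)$. The functor $\Ext^1(-,V)=\Tor_1^{\Z G}(V^\vee,-)^\vee$ therefore turns direct limits into inverse limits. Since $A/\mu$ is the union of its sublattices, the obstruction is zero.
\end{proof}

\begin{lemma}\label{le:fitting}
A module of finite type has an indecomposable summand containing $\mu$. If $X$ is indecomposable of finite type, then every $\Z_pG$-endomorphism $f$ of $X$ over $\mu$ is bijective.
\end{lemma}

\begin{proof}
In any direct sum decomposition, the indecomposable torsion subgroup $\mu$ lies in one summand. So a summand of least rank containing $\mu$ is indecomposable.

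Let $g(t)$ be the characteristic polynomial of $f$ on $X/\mu$, so that $(f-1)g(f)=0$. By Hensel's lemma $g=g_0g_1$ with monic factors, where $g_0$ is a power of $t$ modulo $p$ and $g_1(0)$ is a unit. The polynomials $g_0$ and $h=(t-1)g_1$ are comaximal in $\Z_p[t]$. Hence $X=\ker g_0(f)\oplus\ker h(f)$. The second summand contains $\mu$, so $h(f)=0$. As $h(0)$ is a unit, $f$ is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

Suppose that $X$ is an exceptional summand. Then $S_X=S_K$. Choose $\mu\subseteq U\subseteq A$ with $U/\mu$ a lattice and $X\subseteq U\otimes\Z_p$. We get $S_K=S_U$, which is finitely generated by Lemma \ref{le:extend}(2).

Conversely, let $S$ be a finitely generated system for $\mu$. Choose $U$ as in Lemma \ref{le:extend}(3), and choose an indecomposable summand $X_S\supseteq\mu$ of $U\otimes\Z_p$. It is $H^1$-trivial with system $S$, and it was chosen without reference to a field. If $S_K=S$, then Lemmas \ref{le:extend}(2) and \ref{le:retract} give maps $X_S\to J\to X_S$ over $\mu$. Their composite is bijective by Lemma \ref{le:fitting}, so the image of $X_S$ is an exceptional summand.

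If $X$ is any exceptional summand of $J$, we obtain maps over $\mu$ in both directions between $X$ and $X_S$. Both composites are bijective, and so $X\simeq X_S$. In the other direction, $X$ determines its torsion submodule $\mu$ and its system $S_X=S_K$. This proves (2) and the criterion in (1).

For cyclic $P$, the criterion holds by Lemma \ref{le:cyclic}. If $K$ is finitely generated, it is the fraction field of a $G$-stable normal domain $\mathcal O$ of finite type over $\Z$. The unit group and the divisor class group of such a domain are finitely generated \cite[Ch.~2, \S7]{La}. After inverting a suitable invariant element, we may assume that $\mathcal O$ is factorial. Then $K^\times/\mathcal O^\times$ is a permutation module. By Lemma \ref{le:extend}, $S_K$ is the system of the image of $\mathcal O^\times$ in $A$, and it is finitely generated.

For (3), note that adding a permutation $\Z_pG$-module to $J$ changes neither its torsion nor its system. So it suffices to recover these from $B_m=B/p^mB$, where $B$ is a $\Z_pG$-module with torsion subgroup $\mu$. As a group, $B$ is the direct sum of $\mu$ and a torsion-free group. Hence $B_m$ is the sum of $\mu/p^m\mu$ and a free $R_m$-module. Since $\nu<m$, this determines $\nu$.

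Put $k=m-\nu\ge\nu+n$. The group $\mu$ embeds in $B_k=B_m/p^kB_m$, and its image is the image of $B_m[p^\nu]$. This determines $\chi$ and the inclusion $\mu\subseteq B_k$. In the exact sequence
\[
0\to B/\mu\xrightarrow{\ p^k\ }B\to B_k\to0,
\]
the first map is $p^{k-\nu}$ times the map $p^\nu:B/\mu\to B$. It induces zero on $\Ext^2(\Phi,-)$, because $p^n$ kills these groups. So $\Ext^2(\Phi,B)$ embeds in $\Ext^2(\Phi,B_k)$, and $S_B=S_{B_k}$.\qed

\subsection{Norms as values of the system}

Choose an exact sequence of lattices $0\to\Z\to Q_0\to Q_1\to\Psi_G\to0$ with $Q_0$ and $Q_1$ free. Dimension shifting gives $\hat H^{-1}(H,\Psi_G)=H^1(H,\Z)=0$, so $\Psi_G$ is flasque. It also gives
\begin{equation}\label{eq:psi}
\Ext^2(\Psi_G,B)=\hat H^0(G,B).
\end{equation}
Thus $S_K(\Psi_G)$ records the group $\mu\cap N_{K/F}(K^\times)$.

\begin{proof}[Proof of Corollary \ref{co:klein}]
Kunyavski\u{\i} \cite{Ku} proved that a torus split by a biquadratic extension is birational to the product of an affine space and a power of one fixed torus. In terms of lattices (see \cite{CTS}), every flasque $P$-lattice is, up to permutation summands, a sum of copies of one lattice. At least one copy occurs in $\Psi_P$, since $H^1(P,\Psi_P)=H^3(P,\Z)\ne0$. Hence every flasque $P$-lattice is a direct summand of a sum of permutation lattices and copies of $\Psi_P$.

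As in the proof of Lemma \ref{le:cyclic}, a system is then generated by its values on $\Ind_P^G\Psi_P$ and on the lattices $\Z[G/H]$ with $H\le P$. Now apply \eqref{eq:psi} and Theorem \ref{th:general}.
\end{proof}

\section{Proof of Theorem \ref{th:range}}\label{se:range}

Fix $\nu$ and $\chi$. Let $E=\Q(\mu)$, with $G$ acting through $\chi$.

\begin{lemma}\label{le:cyclotomic}
We have $S_{E^\times}=0$.
\end{lemma}

\begin{proof}
Suppose that $p$ is odd. The group $\bar G=\chi(G)$ is cyclic, and $\mu$ is a cohomologically trivial $\bar G$-module. (For finite $\nu$ see \cite[9.1.4]{NSW}; for $\nu=\infty$ the order of $\bar G$ is prime to $p$.) By Lemma \ref{le:cyclic}, the only system over $\bar G$ is zero. Lemma \ref{le:retract} with $V=\mu$ gives an equivariant retraction $E^\times\to\mu$, and the claim follows.

Suppose that $p=2$. It suffices to show that $\Ext^1(\Phi,E^\times/\mu)$ has no $2$-torsion for flasque $\Phi$. By taking a direct limit we may assume that $\nu<\infty$. If $\nu=1$, then $E^\times/\mu$ is a permutation module.

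Let $\nu\ge2$ and $\mu=\langle\xi\rangle$. The class number of $E$ is odd, and so is the index of the cyclotomic units in the unit group \cite[Cor.~4.13, Th.~8.2, Th.~10.4]{Wa}. Let $C$ be the group of units of $\Z[\xi,1/2]$. The elements $1-\xi^a$, for $a\in(\Z/2^\nu\Z)^\times/\{\pm1\}$, form a basis of a permutation sublattice of odd index in $C/\mu$. Also $E^\times/C$ has odd index in the permutation module of fractional ideals prime to $2$. Proposition \ref{pr:flasque}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}(1)]
Write the given system $S$ as a sum of finitely generated systems $S_{U_j}$, with $U_j$ as in Lemma \ref{le:extend}(3). Let $U$ be the sum of the $U_j$ and $\mu\oplus\Z G$, amalgamated over $\mu$. Then $U/\mu$ is a direct sum of lattices, and $S_U=S$.

Following \cite{Sa}, form the twisted group algebra $\mathcal O=E\otimes_{\Z[\mu]}\Z[U]$. Since $U/\mu$ is free abelian, $\mathcal O$ is a Laurent polynomial ring over $E$, possibly in infinitely many variables. The group $G$ acts faithfully on its fraction field $K$; put $F=K^G$. As $K/E$ is purely transcendental, $K/F$ has the given $\nu$ and $\chi$.

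The ring $\mathcal O$ is factorial, so $K^\times/\mathcal O^\times$ is a permutation module. Moreover $\mathcal O^\times/\mu=E^\times/\mu\oplus U/\mu$. Lemmas \ref{le:extend}(1) and \ref{le:cyclotomic} give
\[
S_K=S_{\mathcal O^\times}=S_{E^\times}+S_U=S.
\]
The statement about profiles follows from Lemma \ref{le:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}(2)]
Take $\nu=n$ and $\chi=1$. We claim that $p^{n-1}$ kills $H^2(H,\mu)$ for all $H\le G$. By restriction to a Sylow subgroup, it is enough to treat $H=P$. The group $H_1(P,\Z)$ is killed by $p^{n-1}$ because $P$ is not cyclic. So is $H_2(P,\Z)$, by transfer to a subgroup of order $p$. The universal coefficient sequence splits, and the claim follows.

Let $S$ be generated by all classes on the lattices $\Z[G/H]$. Then $S$ is killed by $p^{n-1}$. Let $S'$ be generated by $S$ and $\Ext^2(\Psi_G,\mu)$. The latter group is cyclic of order $p^n$ by \eqref{eq:psi}, so $S\ne S'$. Both systems are finitely generated, and both contain every Brauer type problem. Now apply part (1) and Theorem \ref{th:general}.
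\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}(3)]
Take $\mu=\F_p$. By part (1) and Theorem \ref{th:general}(1), we need only find a system which is not finitely generated. We use the classical one-parameter family of quadruples of subspaces.

For $k\ge2$ write $V=\F_{p^k}=\F_p(\lambda_k)$. Let $W_1,\dots,W_4\subset V^2$ be the two axes, the diagonal, and the graph of $\lambda_k$. Fix four distinct subgroups $C_1,\dots,C_4$ of index $p$ in $G$. Define a cohomological Mackey functor $M_k$ by $M_k(G)=V^2$, $M_k(C_j)=V^2/W_j$, and $M_k(H)=0$ otherwise. Restrictions are the projections, proper corestrictions are zero, and conjugations are trivial.

By Yoshida's theorem \cite{Yo}, such functors are the additive contravariant functors on permutation lattices. So there is a map of permutation lattices $Q_1\to Q_0$ with compatible exact sequences $Q_1^H\to Q_0^H\to M_k(H)\to0$. This map is onto, and its kernel $\Phi_k$ satisfies $H^1(H,\Phi_k)=M_k(H)$.

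As $M_k$ vanishes on cyclic subgroups, $Q_1\to Q_0$ splits over each of them. For the dual permutation lattice $Q_0^*$, the group $H^2(H,Q_0^*)$ is a sum of character groups, and it is detected on cyclic subgroups. Hence it embeds in $H^2(H,Q_1^*)$, and $H^1(H,\Phi_k^*)=0$. By Tate duality, $\Phi_k$ is flasque.

Let $\eta\in H^3(G,\F_p)$ be the product of a basis of $H^1(G,\F_p)$. It is nonzero, and it vanishes on proper subgroups because $p$ is odd. So a surjection $V^2\to\F_p\eta$ defines a morphism $M_k\to H^3(-,\mu)$. By Yoneda's lemma, this is a class in $\Ext^3(Q_0,\mu)$ which dies on $Q_1$. It therefore comes from a class $e_k\in\Ext^2(\Phi_k,\mu)$, and multiplication by $e_k$ is a nonzero map $H^1(G,\Phi_k)\to H^3(G,\mu)$.

A homomorphism $\Phi_k\to\Phi_l$ induces a map on $H^1(G,-)$ which respects the four subspaces. This map has the form $g\oplus g$ with $g\lambda_k=\lambda_lg$. If $k\ne l$, the minimal polynomials of $\lambda_k$ and $\lambda_l$ are coprime, so $g=0$. Hence $e_k$ is not a sum of pull-backs of classes $e_l$ with $l\ne k$. The system generated by all the $e_k$ is therefore not finitely generated.
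\end{proof}

\end{document}
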